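\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ct}{c_{\mathrm{top}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\be}{\mathbf e}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
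\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\title{Symplectic models of matroids and their Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan and Usatine attached virtual classes of rational curves to every matroid. Their construction has a geometric meaning when the matroid comes from a complex hyperplane arrangement. We show that every loopless matroid of rank at most five, realizable or not, has a symplectic model. This is a closed symplectic manifold whose integral cohomology is the Chow ring of the matroid, and whose genus zero Gromov--Witten invariants are those of the matroid. The proof rests on a deletion--contraction formula for these invariants, which we establish in every rank, and on Gromov's $h$-principle. The logarithmic invariants behave differently: for the Fano matroid, a virtual count of rational curves through a point equals $-2$.
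\end{abstract}

\maketitle

\section{Introduction}

This paper asks what the Gromov--Witten invariants of a non-realizable matroid count. Such a matroid has no wonderful variety, and its invariants are defined by a formula. We prove that in rank at most five they count pseudoholomorphic spheres in a closed symplectic manifold, which takes the place of the missing variety.

\subsection{The invariants of a matroid}
Let $M$ be a loopless matroid of rank $d+1$ on a finite set $E$, and let $X_E$ be the permutohedral toric variety of dimension $|E|-1$. Berget, Eur, Spink and Tseng~\cite{BEST} associate with $M$ a $K$-class $Q_M$ on $X_E$, of rank $|E|-d-1$, whose top Chern class is the Bergman class of $M$. By Poincar\'e duality for matroids~\cite{AHK}, the Chow ring of $M$ is
\[
A^\star(M)=H^{2\star}(X_E;\ZZ)/\Ann \ct(Q_M).
\]
It contains the tangent Chern class $c(T_{X_E})/c(Q_M)$.

Let $\pi$ and $f$ be the universal curve and the universal map over $\Mbar_{0,n}(X_E,\beta)$. Integration against the virtual class of Ranganathan and Usatine~\cite{RU}, taken with empty boundary, gives the numbers
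\begin{equation}\label{eq:RU}
\langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)\rangle^M_\beta
=\int_{[\Mbar_{0,n}(X_E,\beta)]^{\mathrm{vir}}}\ct(R\pi_\star f^\star Q_M)\prod_{i=1}^n\psi_i^{k_i}\,\ev_i^\star\gamma_i .
\end{equation}
A short preliminary argument (Lemma~\ref{lem:split}) shows that they depend only on the images of the $\gamma_i$ in $A^\star(M)$, as asked in~\cite[Question~1]{RU}.

If $M$ is realizable over $\CC$, then $Q_M$ is the class of a globally generated bundle with a section cutting out the wonderful variety. In that case \eqref{eq:RU} is a Gromov--Witten invariant of the wonderful variety~\cite[Theorem~A]{RU}.

\subsection{Main results}
Our main theorem requires no realization.

\begin{maintheorem}[Symplectic models]\label{thm:A}
Let $M$ be a loopless matroid of rank $d+1\le 5$. There is a closed, simply connected symplectic manifold $W$ of real dimension $2d$, without odd cohomology, and a ring isomorphism
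\[
H^{2\star}(W;\ZZ)\cong A^\star(M)
\]
that preserves the degree map and the tangent Chern class, and identifies all genus zero descendant Gromov--Witten invariants of $W$ with the numbers \eqref{eq:RU}. The manifold $W$ is an iterated symplectic blow-up of the $d$-dimensional permutohedral variety.
\end{maintheorem}

The content of the theorem lies in ranks four and five, since in rank three one can take a blow-up of the plane. It covers the V\'amos and non-Desargues matroids, which are realizable over no field. It also covers the finite projective spaces of dimensions three and four, whose wonderful varieties live in positive characteristic.

Results on symplectic manifolds now become results on matroids. For instance, the Gopakumar--Vafa formula for closed symplectic six-manifolds~\cite{IP} gives the following.

\begin{corollary}
Let $M$ be a loopless matroid of rank four. There are integers $n_\beta$ such that $\langle\,\rangle^M_\beta=\sum_{k\mid\beta}k^{-3}n_{\beta/k}$ for every nonzero curve class $\beta$ on which the first tangent Chern class vanishes.
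\end{corollary}

The algebraic half of the proof works in every rank. Question~3 of~\cite{RU} asks how matroid virtual classes behave under deletion and contraction. It is posed there for the full boundary, and we answer its counterpart for the invariants~\eqref{eq:RU}.

\begin{maintheorem}[Deletion--contraction]\label{thm:B}
Let $M$ be a loopless matroid of any rank, and let $e$ be an element that is not a coloop. List the nonempty flats $F$ such that $e\notin F$ and $F\cup e$ is a flat as $F_1,\dots,F_r$, in order of decreasing size. The generating series of the invariants of $M$ is obtained from that of $M\setminus e$ by $r$ applications of the blow-up formula
\[
\sF\longmapsto \sF*\sK_i
\]
of Theorem~\ref{thm:blowup}. Here $*$ is a sum over trees. The series $\sK_i$ is determined by the genus zero theory of the product $M|F_i\times M/(F_i\cup e)$ and two divisor classes on this product.
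\end{maintheorem}

Theorem~\ref{thm:B} gives a list of blow-ups that would produce $W$. For a non-realizable matroid we have no algebraic embeddings of the centers. In rank at most five the centers are points, spheres or rational surfaces, and we show that they always embed symplectically. The series $\sK_i$ is characterized by absolute invariants of two projective bundles. This allows us to apply the same formula to the matroid and to the manifold.

The construction does not produce the hyperplanes of an arrangement. The logarithmic invariants of~\cite{RU} can detect that they are missing.

\begin{maintheorem}\label{thm:C}
Let $M$ be the Fano matroid, and take as boundary the seven divisors indexed by its elements. The genus zero logarithmic invariant in the anticanonical class, with one interior point condition, equals $-2$.
\end{maintheorem}

We do not construct symplectic models in rank six or more. Section~\ref{sec:questions} explains where the argument stops.

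\subsection{Previous work}
Many structures carried by a wonderful variety exist for all matroids. Examples are the K\"ahler package~\cite{AHK}, tautological and tangent classes~\cite{BEST,CLG}, and the cobordism ring~\cite{GaP}. These results do not supply a compact manifold. In rank three, Ruberman and Starkston~\cite{RS} extend pseudoline arrangements to symplectic line arrangements, and show that the Fano plane has no realization by smooth spheres; see also~\cite{AG}. The idea of producing symplectic manifolds by blowing up submanifolds supplied by an $h$-principle is due to McDuff~\cite{McD}.

The blow-ups in Theorem~\ref{thm:B} are those behind the semi-small decomposition of Braden, Huh, Matherne, Proudfoot and Wang~\cite{BHMPW}. The step that precedes them is a tropical modification, as in the work of Shaw~\cite{Shaw}.

Our blow-up formula uses the triangular relations between absolute and relative invariants found by Maulik and Pandharipande~\cite{MP} and by Hu, Li and Ruan~\cite{HLR}. For projective varieties, Fan~\cite{Fan} and Iritani~\cite{Iri} determine the invariants of a blow-up from those of the base and the center. Neither of the two objects we compare is a projective variety, so we prove the version we need.

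\section{Virtual varieties}

We work over $\CC$, and all curves have genus zero. For symplectic manifolds we use the absolute and relative invariants and the degeneration formula of Li and Ruan~\cite{LR}, with descendants as in~\cite[Section~3]{HLR}. The absolute invariants of a projective manifold agree with the algebraic ones~\cite{LT,Sie}. We will not need such a comparison for relative invariants.

\subsection{Definitions}

\begin{definition}
A \emph{virtual variety} is a pair $V=(X,Q)$. Here $X$ is a smooth projective toric variety, and $Q\in K_T(X)$ for a torus $T$ that surjects onto the dense torus of $X$. We require that $Q$ restricts to the class of a representation at each fixed point, and to the class of a sum of equivariant line bundles of nonnegative degree on each invariant curve.
\end{definition}

We write $\ct$ for the Chern class in degree equal to the rank. Put $\dim V=\dim X-\rk Q$ and
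\[
A^\star(V)=H^{2\star}(X;\ZZ)/\Ann\ct(Q),\qquad \int_V\gamma=\int_X\gamma\,\ct(Q),\qquad c(V)=c(T_X)/c(Q).
\]
The pairing on $A^\star(V)_\QQ$ is nondegenerate. The invariants of $V$ are defined by \eqref{eq:RU}, with $(X,Q)$ in place of $(X_E,Q_M)$. Invariants relative to a smooth toric divisor are defined by inserting the same top Chern class.

Products of virtual varieties are virtual varieties. So are strata, toric blow-ups and split projective bundles, each equipped with the pullback of $Q$.

\begin{example}\label{ex:matroid}
The fan of $X_E$ lies in $\RR^E/\RR\be_E$. Its rays are spanned by $\be_S=\sum_{i\in S}\be_i$ for $\emptyset\ne S\subsetneq E$, and its cones correspond to chains of subsets. Let $D_S$ be the divisor of $\be_S$ and $x_S$ its class. For a matroid $M$, possibly with loops, the class $Q_M$ is equivariant for $T=(\CC^\times)^E$. Its fiber at the fixed point of a maximal cone is
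\begin{equation}\label{eq:fiber}
\sum_{i\notin B}T_i^{-1},
\end{equation}
where $B$ is the basis of maximal weight for a weight vector in the interior of the cone~\cite[Section~3]{BEST}. Across a wall $w_i=w_j$, this basis either stays the same or changes by exchanging $i$ and $j$. On the corresponding curve, $Q_M$ is therefore a sum of characters and at most one copy of $\cO(1)$. Thus $V_M=(X_E,Q_M)$ is a virtual variety.

The ring $A^\star(V_M)$ is $A^\star(M)$ if $M$ is loopless, and zero otherwise. By \eqref{eq:fiber}, the stratum $D_S\cong X_S\times X_{E\setminus S}$ of $V_M$ is $V_{M|S}\times V_{M/S}$. Products of matroids in Theorem~\ref{thm:B} are understood in this sense.
\end{example}

\subsection{Splitting at a node}
Let $K$ be a proper Deligne--Mumford stack, let $\pi\colon C\to K$ be a family of prestable curves, and let $f\colon C\to X$ be a morphism. Put $\FF=R\pi_\star f^\star Q$. For a section $\sigma$ of $\pi$, put $\FF_\sigma=\FF-(f\sigma)^\star Q$. A Chow cohomology class is \emph{numerically trivial} if it has degree zero on every cycle. Such classes form an ideal, and they are preserved by pullback between proper stacks. We write $\equiv$ for equality modulo this ideal.

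\begin{lemma}\label{lem:rank}
The Chern classes of $Q$ and of $\FF_\sigma$ in degrees above their ranks are numerically trivial. Consequently $\ct$ is multiplicative, up to $\equiv$, on sums of such classes. In particular,
\[
\ct(\FF)\equiv\ct(\FF_\sigma)\cdot(f\sigma)^\star\ct(Q).
\]
\end{lemma}

\begin{proof}
The equivariant Chern classes of $Q$ above its rank vanish at the fixed points, and hence vanish.

If the curve class $\beta$ is zero, then $\FF_\sigma=0$. Otherwise $\FF_\sigma$ is pulled back from $\Mbar_{0,1}(X,\beta)$, so we may take $K$ to be this stack. With rational coefficients, every cycle on $K$ is equivalent to a $T$-invariant one. By localization~\cite{EG}, it suffices to prove that the equivariant Chern classes in question vanish on each fixed component.

On a fixed component, each component $C'$ of the curve is either contracted to a fixed point or is a rigid cover of an invariant curve. Let $\sigma'$ be the point of $C'$ nearest to $\sigma$ in the tree of components. Then
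\[
\FF_\sigma=\sum_{C'}\chi\bigl(C',f^\star Q(-\sigma')\bigr).
\]
The contracted components contribute zero. The others have no $H^1$, by the hypothesis on $Q$. So, after a finite cover of the fixed component and of $T$, the class $\FF_\sigma$ is a trivial bundle tensored with a representation. Its equivariant Chern classes vanish above its rank.
\end{proof}

\begin{lemma}\label{lem:split}
Let $D$ be a virtual variety obtained from $V$ by pullback along a toric morphism to a stratum of $X$. Consider integrals over families as above that contain the factor $\ct(\FF)$.
\begin{enumerate}[(i)]
\item If the evaluation at a marking lifts to $D$, the integral depends on an insertion $\gamma\in H^\star(D)$ only through its image in $A^\star(D)$.
\item The integral vanishes unless the curve class lies in $\mathrm{Hom}(A^1(V),\ZZ)\subset H_2(X;\ZZ)$.
\item If two families are glued at markings over the diagonal of $D$, the usual splitting formula holds, with the sum running over dual bases $b,b^\vee$ of $A^\star(D)_\QQ$.
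\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:rank}. For (ii), let $\gamma$ be a divisor class that vanishes in $A^1(V)$. Apply (i) to the family over $C$ with its diagonal section. This gives $(\gamma\cdot\beta)\,\ct(\FF)\equiv0$.

For (iii), the glued family has $\FF=\FF_{\sigma_1}+\FF_{\sigma_2}+Q$, where $Q$ is evaluated at the node. If $\Delta$ is the diagonal of $D$, then
\[
\Delta_\star\ct(Q)=\sum_b \ct(Q)\,b\otimes\ct(Q)\,b^\vee,
\]
as one sees by pairing both sides with a class $\gamma_1\otimes\gamma_2$. Now apply Lemma~\ref{lem:rank} to the glued family and to each of the two pieces.
\end{proof}

It follows that J.~Li's degeneration formula~\cite{Li} holds in its usual form for the deformation of a virtual variety to the normal cone of a stratum. Indeed, $\FF$ is defined over the whole degeneration, and the graphs that occur in genus zero are trees, so (iii) applies to one edge at a time.

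\subsection{Theories and models}
The \emph{theory} of a virtual variety or of a closed symplectic manifold consists of its integral ring, its degree map, its total Chern class and its genus zero descendant invariants.

\begin{definition}
A \emph{model} of a virtual variety $V$ is a closed, simply connected symplectic manifold without odd cohomology, together with an isomorphism between its theory and that of $V$.
\end{definition}

\begin{example}\label{ex:lefschetz}
Suppose that $Q$ is the class of a globally generated bundle, with a transverse section vanishing on $W$. Then $\ct(\FF)$ cuts out the virtual class of the space of maps to $W$~\cite{KKP}. If $W$ is simply connected and $H^\star(X;\ZZ)\to H^\star(W;\ZZ)$ is onto, then $W$ is a model of $V$. Moreover, if $W$ is a point, then $V\times V'$ has the theory of $V'$ for every virtual variety $V'$, because $\ct(\FF)$ is multiplicative. These remarks apply to loopless matroids of ranks one and two, which are all realizable. Their models are a point and $\PP^1$.
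\end{example}

Let $Z$ be a virtual variety or a projective manifold without odd cohomology. Let $N=L_1\oplus L_2$ be a sum of algebraic line bundles on $Z$, with first Chern classes $\ell_1,\ell_2$. Put
\[
P=\PP(N\oplus\cO),\qquad \widetilde P=\mathrm{Bl}_ZP,
\]
where $Z$ is embedded as the zero section.

\begin{lemma}\label{lem:bundles}
The theories of $P$ and $\widetilde P$ are determined by the theory of $Z$ and the classes $\ell_1,\ell_2$. The formulas are the same for virtual varieties and for projective manifolds.
\end{lemma}

\begin{proof}
For the rings, degree maps and Chern classes, this is the projective bundle formula. For the invariants, apply virtual localization~\cite{GP} to the torus that scales $L_1$ and $L_2$. The fixed loci in $P$ and $\widetilde P$ are copies of $Z$, joined by $\PP^1$-bundles. We obtain a sum over trees whose vertices are spaces of stable maps to $Z$, glued over diagonals of $Z$. The integrands are universal expressions in evaluation classes, $\psi$ classes, and the Chern characters of $R\pi_\star f^\star L$, where $L$ is a monomial in $L_1,L_2$.

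Grothendieck--Riemann--Roch~\cite[Appendix~1]{CG} replaces each Chern character by descendant insertions and by terms in which the curve splits at a node. In the virtual case there is also the factor $\ct(\FF)$. It is compatible with forgetting markings, and it splits over every diagonal by Lemma~\ref{lem:split}. The same recursion therefore applies in both cases.
\end{proof}

\section{A blow-up formula}

We treat two settings together.
\begin{enumerate}[(a)]
\item $Y$ is a virtual variety, $Z=D_1\cap D_2$ is a stratum of codimension two, $L_i=\cO(D_i)|_Z$, and $\omega$ is an ample class.
\item $(Y,\omega)$ is a closed symplectic manifold and $Z$ is a symplectic submanifold, both without odd cohomology. We assume that $Z$ is a projective manifold, that $\omega|_Z$ is K\"ahler, and that the normal bundle is isomorphic to a sum $L_1\oplus L_2$ of algebraic line bundles.
\end{enumerate}
Let $\iota\colon Z\to Y$ be the inclusion, $\rho\colon\widetilde Y\to Y$ the blow-up, and $j\colon D\to\widetilde Y$ the exceptional divisor. In setting (b), the blow-up is small and $A^\star$ means even cohomology. The symplectic forms on $P$ and $\widetilde P$ then tame the complex structures, which we use to compute their invariants.

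\subsection{Sums over trees}
Our series involve Novikov monomials $z^\beta$. The exponents lie in a monoid on whose nonzero elements $\omega$ is positive, and which has finitely many elements below any bound. We enlarge this monoid when needed.

Let $\sF$ be a series in variables $x_i$ and further parameters. Call it \emph{admissible in $x$} if, as a series in the parameters, it has no constant term and each of its coefficients is a polynomial in $x$. Let $\sK$ be any series in dual variables $\xi_i$ and further parameters. Define $\sF*\sK$ to be the following sum over bipartite trees, including those with one vertex. Place $\sF$ at each white vertex and $\sK$ at each black vertex. Apply $\sum_i\partial_{x_i}\otimes\partial_{\xi_i}$ along each edge, set $x=\xi=0$, and divide by the number of automorphisms of the tree.

A monomial in the parameters bounds the number of white vertices, their valences and the labels on their edges. Each coefficient of $\sF*\sK$ is therefore a finite sum.

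\subsection{Two degenerations}
Choose homogeneous bases $\{a\}$ of $A^\star(Z)_\QQ$ and $\{b\}$ of $A^\star(D)_\QQ$. We use the following variables.
\begin{itemize}
\item The variables $t$ record arbitrary descendant insertions from $Y$. The variables $s$ record descendant insertions pulled back from $Z$. When both occur, we substitute $s=t|_Z$.
\item The variable $x_{k,a}$ records $\tau_k(\iota_\star a)$, and $u_{k,b}$ records $\tau_k(j_\star b)$.
\item The variable $q_{m,b}$ records a contact of order $m$ with insertion $b$. Its dual $p_{m,b}$ records a contact of order $m$ with insertion $m\,b^\vee$.
\end{itemize}
Let $D_\infty\cong D$ be the divisor at infinity in $P$ and in $\widetilde P$. We form exponential generating series of connected invariants, summing over nonzero curve classes:
\[
\begin{array}{c|ccccc}
\text{target}&Y&\widetilde Y&(\widetilde Y,D)&(P,D_\infty)&(\widetilde P,D_\infty)\\ \hline
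\text{series}&\sF_Y(t,x)&\sF_{\widetilde Y}(t,u)&\sG_Y(t,q)&\sP(p,s,x)&\sR(p,s,u).
\end{array}
\]
In the first three series we record the pushforward of the curve class to $Y$, and in the last two its pushforward to $Z$. No information is lost. A fiber of $D\to Z$ has Chern number one, so the class is recovered from its pushforward, the contact orders and the dimension constraint.

Give $x_{k,a}$ the positive weight $k+1+\deg a$. The dimension constraint fixes the total weight of the $x$-insertions once the other data are given. Hence $\sF_Y$ and $\sP$ are admissible in $x$. The series $\sG_Y$ is admissible in $q$, because a contributing class satisfies $0\le\epsilon\,D\cdot\beta<\omega(\rho_\star\beta)$, where $\rho^\star\omega-\epsilon D$ is the ample or symplectic class of $\widetilde Y$.

Degenerate $Y$ to $\widetilde Y\cup P$, and $\widetilde Y$ to $\widetilde Y\cup\widetilde P$. In both cases $D$ is glued to $D_\infty$. The insertions $x$ and $u$ specialize to the second component, and the degeneration formula reads
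\begin{equation}\label{eq:degen}
\sF_Y=\sG_Y*\sP,\qquad \sF_{\widetilde Y}=\sG_Y*\sR .
\end{equation}
These identities also hold for $Y=P$, with the same series $\sP$ and $\sR$. For any series $\sK(\xi,s,u)$, we have
\begin{equation}\label{eq:assoc}
(\sG_Y*\sP)*\sK=\sG_Y*(\sP*\sK),
\end{equation}
since both sides are the same sum over trees with three kinds of vertices.

\subsection{Inverting the local contributions}
In this subsection, $\mathbf m$ denotes a monomial in $s$, $u$ and the Novikov variables of $Z$. Divisibility is a well-founded order on these monomials.

\begin{lemma}\label{lem:kernel}
In setting \textup{(a)}, there is a unique series $\sK(\xi,s,u)$ with $\sP*\sK=\sR$.
\end{lemma}

\begin{proof}
Let $\varphi_{m,b}(x)$ be the coefficient of $p_{m,b}$ in $\sP$ at $z=s=0$. By the dimension constraint, it is a homogeneous polynomial of weight $2m-1+\deg b$. We claim that the linear part of $\varphi$ is invertible in each weight.

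Let $\zeta$ be the relative hyperplane class of $D\to Z$, and let $i\in\{0,1\}$. The curves in question lie in fibers of $P\to Z$, so
\[
\bigl\langle\tau_k(\iota_\star a)\bigm|(m,\zeta^ia')\bigr\rangle=\int_Z a\,a'\,c_{k,m,i}(\ell_1,\ell_2).
\]
Here $c_{k,m,i}$ is an equivariant invariant of $(\PP^2,\PP^1)$, and is a polynomial of degree $k-(2m-1-i)$. It vanishes when this degree is negative. When the degree is zero it is a nonzero constant, by the localization calculation of~\cite[Section~7]{HLR}. The map $(m,i)\mapsto 2m-1-i$ is a bijection onto the nonnegative integers. The linear part is thus block triangular with invertible diagonal blocks, which proves the claim.

Induction on the weight now shows that the equation $\varphi(x)=v$ has a unique solution for every sequence of rational numbers $v$. Also, the Jacobian of $\varphi$ at any point is block triangular with respect to the weight, with finite invertible diagonal blocks.

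Consider first the terms of $\sP*\sK=\sR$ that are linear in $p$ and have $\mathbf m=1$. A tree contributing to them has one white vertex, and all its black vertices are leaves. If $\sum x^0_i\xi_i$ is the corresponding part of $\sK$, these terms prescribe $\varphi(x^0)$. This determines $x^0$. Let $J$ be the Jacobian of $\varphi$ at $x^0$.

Now let $\mathbf m\,\kappa(\xi)$ be any other part of $\sK$, with $\kappa$ homogeneous of degree $l$. Consider the terms of $\sP*\sK$ with monomial $\mathbf m$ and degree $l$ in $p$. Suppose that a black vertex of a contributing tree carries all of $\mathbf m$. Then every white vertex has fiber class, and so carries a variable $p$. The black vertex therefore has valence at most $l$. If its valence is $l$, then each of its neighbors carries exactly one $p$, and all other black vertices are leaves labeled by $x^0$. These trees contribute $\mathbf m\,\kappa(J^{\mathsf T}p)$.

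All other trees involve only parts of $\sK$ whose monomial properly divides $\mathbf m$, or whose monomial is $\mathbf m$ and whose degree is less than $l$. Since $J$ is invertible, we can solve uniquely for $\kappa$, by induction on $\mathbf m$ and then on $l$.
\end{proof}

\begin{lemma}\label{lem:cancel}
In either setting, if two series $\sR_1(p,s,u)$ and $\sR_2(p,s,u)$ satisfy $\sG_P*\sR_1=\sG_P*\sR_2$, then $\sR_1=\sR_2$.
\end{lemma}

\begin{proof}
Write $H_2(P)=H_2(Z)\oplus\ZZ\lambda$, using the zero section and the class $\lambda$ of a line in a fiber. Among the insertions $t$ on $P$, we use the classes $s$ pulled back from $Z$, and variables $y_{k,b}$ recording $\tau_k$ of the pushforward of $b$ from $D_\infty$. The latter classes restrict to zero on $Z$, so they occur only at white vertices.

Suppose that $\sR_1\neq\sR_2$. Choose a minimal $\mathbf m$ at which they differ. For this $\mathbf m$, choose the least total contact order $n$ at which they differ. The corresponding part of $\sR_1-\sR_2$ is $\mathbf m\,\delta(p)$, where $\delta$ is a nonzero polynomial in the variables $p_{m,b}$ with $m\le n$.

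Compare the coefficients of $\mathbf m\,z^{n\lambda}$. A tree can contribute to the difference only if some black vertex carries all of $\mathbf m$ and has total contact order at least $n$. Its white vertices then lie in fibers of $\widetilde P\to Z$, which are planes blown up at a point. A curve of degree $k$ in such a fiber has intersection number at most $k$ with $D$. Equality holds only for multiples of the ruling of $\widetilde P\to D$.

The degrees add up to $n$. So the tree has a single black vertex, and each white vertex is a leaf whose class is a multiple of the ruling. The difference of the coefficients is therefore $\delta(g(y))$, where $g_{m,b}(y)$ is the coefficient of $q_{m,b}z^{m\lambda}$ in $\sG_P$ at $s=0$.

Integrating over the fibers of the ruling gives
\[
\frac{\partial g_{m,b}}{\partial y_{k,b'}}(0)=
\begin{cases}
0&\text{if }k<m-1,\\
\frac1{m!}\int_Db\,b'&\text{if }k=m-1;
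\end{cases}
\]
see~\cite[Section~1]{MP} and~\cite[Sections~5 and~7]{HLR}. Restrict to $m\le n$ and $k<n$. Then $g$ has invertible Jacobian at $y=0$, so $\delta(g(y))\ne0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:blowup}
In setting \textup{(a)}, there is a unique series $\sK(\xi,s,u)$ such that
\begin{equation}\label{eq:test}
\sF_{\widetilde P}=\sF_P*\sK.
\end{equation}
It depends only on the theory of $Z$ and the classes $\ell_1,\ell_2$. In either setting, any series $\sK$ that satisfies \eqref{eq:test} also satisfies
\[
\sF_{\widetilde Y}=\sF_Y*\sK .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:degen} and \eqref{eq:assoc} for $Y=P$, equation \eqref{eq:test} says that $\sG_P*\sR=\sG_P*(\sP*\sK)$. By Lemma~\ref{lem:cancel}, this is equivalent to $\sR=\sP*\sK$. The first two assertions now follow from Lemmas~\ref{lem:kernel} and~\ref{lem:bundles}. For the last one,
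\[
\sF_{\widetilde Y}=\sG_Y*\sR=\sG_Y*(\sP*\sK)=\sF_Y*\sK.\qedhere
\]
\end{proof}

Call a center $Z$ in setting (a) \emph{null} if $A^\star(Z)=0$. Then $A^\star(D)=0$ and $\sP=\sR=0$. By \eqref{eq:degen}, blowing up a null center does not change the invariants. It does not change the ring or the Chern class either, by the formulas in the next proof.

\subsection{Blowing up a model}

\begin{proposition}\label{prop:model}
Let $V$ be a virtual variety with a model $W$, and let $Z=D_1\cap D_2$ be a stratum of codimension two. Let $S$ be a projective model of $Z$, with a K\"ahler form whose class is the image of an ample real class on the toric variety underlying $Z$. Suppose that $S\hookrightarrow W$ is a symplectic embedding that induces the restriction $A^\star(V)\to A^\star(Z)$. Suppose also that its normal bundle is a sum of algebraic line bundles with classes $\ell_1,\ell_2$. Then a small blow-up of $W$ along $S$ is a model of the blow-up $\widetilde V$ of $V$ along $Z$.
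\end{proposition}

\begin{proof}
Write $\ell_i$ also for the class of $D_i$. The cohomology of the toric blow-up is $H^\star(X)\oplus D\cdot H^\star(Z)$ as a module over $H^\star(X)$. The annihilator of $\ct(Q)$ respects this decomposition. Hence
\[
A^\star(\widetilde V)=A^\star(V)\oplus D\cdot A^\star(Z),\qquad (\ell_1-D)(\ell_2-D)=0,
\]
and
\[
c(\widetilde V)=c(V)\,\frac{(1+D)(1+\ell_1-D)(1+\ell_2-D)}{(1+\ell_1)(1+\ell_2)}.
\]
The class of $S$ in $W$ is $\ell_1\ell_2$, by Poincar\'e duality. The same formulas therefore describe the symplectic blow-up, which is again simply connected~\cite{McD,GeP}.

Let $\sK$ be the series attached to $Z$ by Theorem~\ref{thm:blowup}. Its Novikov exponents are effective on the toric variety, and they lie in $H_2(S;\ZZ)$ by Lemma~\ref{lem:split}(ii). By the hypothesis on the K\"ahler class, they are allowed as exponents in setting (b).

By Lemma~\ref{lem:bundles}, the series $\sF_P$ and $\sF_{\widetilde P}$ for $S$ agree with those for $Z$. For $S$ they are absolute invariants of projective manifolds, so they may be computed symplectically. Thus $\sK$ satisfies \eqref{eq:test} in setting (b). The last assertion of Theorem~\ref{thm:blowup}, applied in both settings, gives
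\[
\sF_{\widetilde W}=\sF_W*\sK=\sF_V*\sK=\sF_{\widetilde V}.
\]
The invariants in curve class zero depend only on the ring and its degree map.
\end{proof}

\section{Deletion and contraction}

Let $M$ be a loopless matroid on $E$, let $e$ be an element that is not a coloop, and put $E'=E\setminus e$. We factor the projection $X_E\to X_{E'}$ through a $\PP^1$-bundle adapted to $M$.

\subsection{A projective line bundle}
For $\emptyset\ne S\subsetneq E'$, put $\widehat S=S\cup e$ if $e\in\cl(S)$, and $\widehat S=S$ otherwise. Consider the fan whose maximal cones are spanned by the vectors $\be_{\widehat S}$, for $S$ in a maximal chain, together with one of $\pm\be_e$. It defines a $\PP^1$-bundle $X^0\to X_{E'}$. Let $D_+$ and $D_-$ be the two sections corresponding to $\pm\be_e$.

A maximal chain is given by an ordering $i_1,i_2,\dots$ of $E'$. Let $k$ be minimal such that $e\in\cl\{i_1,\dots,i_k\}$. The two maximal cones above this chain are defined by $w_{i_1}\ge w_{i_2}\ge\cdots$ together with $w_e\ge w_{i_k}$ or $w_e\le w_{i_k}$. In the lower cone, the greedy algorithm selects the same basis for $M$ as for $M\setminus e$. In the upper cone, it replaces $i_k$ by $e$.

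The normal character of $D_+$ at the upper fixed point is $T_eT_{i_k}^{-1}$. By \eqref{eq:fiber}, the class $Q_M$ is therefore pulled back from the class
\begin{equation}\label{eq:Q0}
Q^0=Q_{M\setminus e}+\cO(D_+)\otimes T_e^{-1}
\end{equation}
on $X^0$. This class restricts to $Q_{M/e}$ on $D_+$ and to $Q_{M\setminus e}+T_e^{-1}$ on $D_-$. Hence $V^0=(X^0,Q^0)$ is a virtual variety.

\begin{proposition}\label{prop:modification}
Restriction to $D_+\cong X_{E'}$ identifies the theory of $V^0$ with that of $V_{M\setminus e}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q0} and Lemma~\ref{lem:rank}, we have $\ct(Q^0)=\ct(Q_{M\setminus e})\cdot[D_+]$. This identifies the rings and the degree maps. Adjunction identifies the Chern classes.

To compare the invariants, we localize with respect to the subtorus $T'=\{T_e=1\}$. It still surjects onto the dense torus of $X^0$. The image of a fixed stable map either contains a fixed point of $D_-$ or lies in $D_+$.

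In the first case, root the curve over that fixed point. The proof of Lemma~\ref{lem:rank} shows that $\FF$ is a representation containing the fiber of $Q^0$ there. That fiber contains $T_e^{-1}$, which is trivial on $T'$. So the equivariant top Chern class of $\FF$ vanishes.

In the second case, $\FF$ is the sum of the corresponding class for $M\setminus e$ and $\chi(C,f^\star\cO(D_+))$. The last term has no trivial weights, because the subgroup that scales all coordinates in $E'$ fixes $D_+$ and acts nontrivially on its normal bundle. The fixed component is thus also a fixed component of the space of maps to $D_+$. Its virtual normal bundles in the two spaces differ by the same term $\chi(C,f^\star\cO(D_+))$. The two Euler classes of this term cancel, and what remains is the localization formula for $V_{M\setminus e}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
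We pass from the fan of $X^0$ to that of $X_E$ by stellar subdivisions. First subdivide the cones spanned by $\be_S$ and $\be_e$, for $e\notin\cl(S)$, in order of decreasing $|S|$. In each upper cone this compares $w_e$ successively with $w_{i_{k-1}},\dots,w_{i_1}$. Then subdivide the cones spanned by $\be_{S\cup e}$ and $-\be_e$, for $e\in\cl(S)$, in order of increasing $|S|$. In each lower cone this compares $w_e$ with $w_{i_{k+1}},w_{i_{k+2}},\dots$. The result is the fan of $X_E$. Thus $V_M$ is obtained from $V^0$ by blowing up strata of codimension two.

The centers of the second kind lie in the strict transform of $D_-$. They are null, since $\ct(Q^0)$ vanishes on $D_-$.

Each center of the first kind is a divisor in the strict transform of $D_+$, which therefore remains isomorphic to $X_{E'}$. The center indexed by $S$ is the stratum $D_S$ of $V_{M/e}$. Since $e\notin\cl(S)$, we have $(M/e)|S=M|S$. By Example~\ref{ex:matroid}, the center is
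\[
V_{M|S}\times V_{M/(S\cup e)}.
\]
It is null unless $S\cup e$ is a flat, and in that case $S$ is a flat as well. The centers that are not null are thus exactly
\[
Z_i=V_{M|F_i}\times V_{M/(F_i\cup e)},\qquad i=1,\dots,r.
\]
Theorem~\ref{thm:B} follows from Proposition~\ref{prop:modification} and Theorem~\ref{thm:blowup}. \qed

\medskip
We note for later use that the exceptional divisor over $Z_i$ pulls back to $x_{F_i\cup e}$ on $X_E$, since it contains none of the later centers.

\section{Construction of the symplectic models}

\subsection{Embedding the centers}
We use Gromov's $h$-principle in the following form; see~\cite[Section~3.4.2]{Gro} and~\cite[Theorem~12.1.1]{EM}. Let $g\colon S\to W$ be a smooth embedding of a closed symplectic manifold into a symplectic manifold, of real codimension at least four. Suppose that $g^\star[\omega_W]=[\omega_S]$, and that $dg$ is homotopic through injective bundle maps to one that preserves the symplectic forms. Then $g$ is isotopic to a symplectic embedding.

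\begin{proposition}\label{prop:embed}
Let $V$ be a virtual variety of dimension $d\le4$ with a model $(W,\omega)$, and let $Z=D_1\cap D_2$ be a stratum of codimension two. Let $S$ be a model of $Z$ that is a point, a projective line or a rational surface. Suppose that $S$ has a K\"ahler form in the class $[\omega]|_Z$. Then there is a symplectic embedding $S\hookrightarrow W$ that induces the restriction $\phi\colon A^\star(V)\to A^\star(Z)$. Its normal bundle is a sum of algebraic line bundles with classes $\ell_1,\ell_2$.
\end{proposition}

\begin{proof}
We may assume that $S$ is not a point. Every class in $H^2(S;\ZZ)$ is algebraic, so there is a bundle $N=L_1\oplus L_2$ with $c_1(L_i)=\ell_i$.

\emph{Step 1: a continuous map.} Let $B=K(H_2(W;\ZZ),2)$. The degree two part of $\phi$ defines a map $g_0\colon S\to B$, which we wish to lift to $W$. The pair $(B,W)$ is $3$-connected, so $\pi_4(B,W)=H_4(B,W)$. If $S$ is a curve, there is no obstruction. If $S$ is a surface, it has a cell structure with $2$-cells and one $4$-cell, and the only obstruction is the image of $(g_0)_\star[S]$ in $H_4(B,W)$.

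The group $H_4(B)$ is dual to $\mathrm{Sym}^2H^2(W)$, and $(g_0)_\star[S]$ is the functional $\gamma\gamma'\mapsto\int_S\phi(\gamma)\phi(\gamma')$. Since $\phi$ is a ring homomorphism, this is the image of
\[
\int_S\phi(\,\cdot\,)\ \in\ \mathrm{Hom}(H^4(W;\ZZ),\ZZ)=H_4(W;\ZZ).
\]
So the obstruction vanishes. The lift $g\colon S\to W$ induces $\phi$, because $H^\star(W;\ZZ)$ is generated in degree two.

\emph{Step 2: an immersion.} Adjunction on the toric variety gives $\phi(c(V))=c(Z)\,c(N)$. Hence $g^\star TW$ and $TS\oplus N$ have the same Chern classes. Over a complex of dimension at most four, a complex vector bundle is determined by its rank and Chern classes. We obtain a unitary injection $TS\to g^\star TW$ with cokernel $N$. By the Smale--Hirsch theorem, we may take $g$ to be an immersion whose differential is homotopic to this injection. Its oriented normal bundle is $N$.

\emph{Step 3: an embedding.} If $d=3$, a generic immersion is an embedding. If $d=4$, it has transverse double points; let $\nu$ be their signed count. The class $g_\star[S]$ is Poincar\'e dual to $D_1D_2$. The double point formula gives
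\[
2\nu=g_\star[S]\cdot g_\star[S]-\int_Sc_2(N)=\int_V(D_1D_2)^2-\int_Z\ell_1\ell_2=0 .
\]
The manifold $S$ is connected, and $W$ is simply connected of real dimension eight. Whitney's trick~\cite{Whi} therefore removes the double points by a regular homotopy.

\emph{Step 4: a symplectic embedding.} The regular homotopy does not change the homotopy class of $dg$, so Gromov's theorem applies. The normal bundle of the resulting symplectic embedding has the Chern classes of $N$, and is therefore isomorphic to $N$.
\end{proof}

\subsection{The symplectic class}
We must ensure that the symplectic class restricts to a K\"ahler class on each center. For nonempty $S\subseteq E$, let $h_S$ be the pullback of the hyperplane class along $X_E\to\PP(\CC^S)$. These are the simplicial generators of~\cite{BES}. They span $A^1(M)$ and satisfy
\begin{equation}\label{eq:h}
h_S=h_E-\sum_{S\subseteq G\subsetneq E}x_G ,
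\end{equation}
where $x_G$ vanishes in $A^1(M)$ unless $G$ is a flat.

Let $\mathcal C(M)\subset A^1(M)_\RR$ be the interior of the cone spanned by the $h_S$. Its elements are the combinations of all the $h_S$ with positive coefficients, and these are images of ample classes on $X_E$.

On the divisor $D_F=X_F\times X_{E\setminus F}$, the class $h_S$ restricts to $h_S\otimes1$ if $S\subseteq F$, and to $1\otimes h_{S\setminus F}$ otherwise. So a positive combination of all the generators restricts to a positive combination of all the generators of both factors.

\begin{lemma}\label{lem:centers}
Let $M_1$ and $M_2$ be nonempty loopless matroids whose ranks add up to at most four. Then $V_{M_1}\times V_{M_2}$ has a model that is a point, a projective line or a rational surface, on which every class in $\mathcal C(M_1)\times\mathcal C(M_2)$ is K\"ahler.
\end{lemma}

\begin{proof}
If both ranks are at most two, Example~\ref{ex:lefschetz} gives a point, $\PP^1$ or $\PP^1\times\PP^1$, and the statement is clear. Otherwise the ranks are one and three. The same example reduces us to a single matroid $M$ of rank three.

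The restriction of $M$ to a basis is Boolean, and its virtual variety is the plane blown up at three points. Add the remaining elements one at a time. The centers in Section~\ref{sec:proofB} that are not null have a point as a model. At each step, blow up a point outside the earlier exceptional curves. By Proposition~\ref{prop:model}, we obtain a model of $V_M$ that is the blow-up of $\PP^2$ at distinct points indexed by the rank two flats $G$. The class $h_E$ is the class of a line, and the $x_G$ are the exceptional classes.

By \eqref{eq:h}, the nonzero generators are $h_E$ and the $h_E-x_G$. They define an embedding of the surface in $\PP^2\times\prod_G\PP^1$. Their positive combinations are therefore K\"ahler.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We prove by induction on $|E|$ that $V_M$ has a model whose symplectic class lies in $\mathcal C(M)$. If $M$ is Boolean, then $Q_M=0$ and we take $X_E$.

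Otherwise, choose an element $e$ that is not a coloop. By induction and Proposition~\ref{prop:modification}, the virtual variety $V^0$ has a model with symplectic class $\omega_0\in\mathcal C(M\setminus e)$. We follow the blow-ups of Section~\ref{sec:proofB}. At a null center, we leave the model unchanged.

The ranks of $M|F_i$ and $M/(F_i\cup e)$ add up to $d\le4$, so Lemma~\ref{lem:centers} gives a projective model $S_i$ of $Z_i$. The toric variety underlying $Z_i$ maps isomorphically onto $D_{F_i}\subset X_{E'}$. Hence $\omega_0$ restricts into the open cone $\mathcal C(M|F_i)\times\mathcal C(M/(F_i\cup e))$.

Suppose that the earlier blow-ups have sufficiently small sizes $\epsilon_1,\dots,\epsilon_{i-1}$. Then the current symplectic class restricts into the same cone. Proposition~\ref{prop:embed} embeds $S_i$ in the current model. By Proposition~\ref{prop:model}, a blow-up of small size $\epsilon_i$ along $S_i$ is a model of the next virtual variety. At the end we obtain a model $W$ of $V_M$, with symplectic class
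\[
\omega=\omega_0-\sum_{i=1}^r\epsilon_i\,x_{F_i\cup e}.
\]

It remains to place $\omega$ in $\mathcal C(M)$. Regard $A^1(M\setminus e)$ as a subgroup of $A^1(M)$ by pullback. It contains $h_E=h_{E'}$. It also contains $x_{G\setminus e}+x_G$ for each proper flat $G\supsetneq\{e\}$, and this class equals $x_G$ unless $G\setminus e$ is one of the $F_j$. By \eqref{eq:h},
\[
h_{F_i\cup e}=\eta_i-\sum_{F_j\supseteq F_i}x_{F_j\cup e}\qquad\text{for some }\eta_i\in A^1(M\setminus e).
\]
We may choose the sizes so that each $\epsilon_i$ exceeds the sum of the later ones. Define numbers $c_i$ by $\epsilon_j=\sum_{F_i\subseteq F_j}c_i$. Then $0<c_i\le\epsilon_i$, and
\[
\omega=\Bigl(\omega_0-\sum_ic_i\eta_i\Bigr)+\sum_ic_i\,h_{F_i\cup e}.
\]
For small sizes, the first term lies in $\mathcal C(M\setminus e)$. So $\omega$ is a positive combination of the $h_S$ with $S\subseteq E'$ and the $h_{F_i\cup e}$. These classes span $A^1(M)$, and hence $\omega\in\mathcal C(M)$. \qed

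\section{A logarithmic invariant of the Fano matroid}

Let $M$ be the Fano matroid. By the proof of Lemma~\ref{lem:centers}, its theory is that of the plane blown up at seven points. The toric divisors $D_{\{i\}}$ are pairwise disjoint. Their classes $L_i=x_{\{i\}}$ satisfy $L_i^2=-2$ and $c_1\cdot L_i=0$, and the anticanonical class $\beta_0=c_1$ has $\beta_0^2=2$. We identify curve classes with divisor classes.

For a curve class $\beta$ with $c_1\cdot\beta=2$, let $N_\beta$ be the invariant of $M$ with one point condition. Let $N^{\log}_\beta$ be the corresponding invariant relative to $\bigcup_iD_{\{i\}}$, with unlabeled and unconstrained contacts of order one. This boundary is smooth, so relative and logarithmic invariants agree~\cite{AMW}. Theorem~\ref{thm:C} asserts that $N^{\log}_{\beta_0}=-2$.

\subsection{Proof of Theorem~\ref{thm:C}}
We adapt the argument of Abramovich and Bertram~\cite{AB}. Degenerate $V_M$ to the normal cone of the boundary. The matroid $M/i$ has rank two. By Example~\ref{ex:lefschetz}, the component attached along $D_{\{i\}}$ has the theory of the second Hirzebruch surface.

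Let $\theta$ be the fiber class of that surface. A curve of class $aL_i+b\theta$ with $l$ contacts along the gluing divisor moves in virtual dimension $b+l-1$. Its contacts impose at most $l$ conditions. So only $b=l=1$ contributes. Write $n_a$ for this contribution and put $n(v)=\sum_an_av^a$. We have $n_0=1$, and the degeneration formula reads
\begin{equation}\label{eq:AB}
\sum_\beta N_\beta z^\beta=\sum_\beta N_\beta^{\log}z^\beta\prod_{i}n(z^{L_i})^{L_i\cdot\beta}.
\end{equation}

To find $n(v)$, apply the same formula to the attached component, relative to its negative section $L$. Among the classes $\theta+aL$ with $a\ge0$, only $\theta$ meets $L$ nonnegatively. Hence $n_a$ is the absolute invariant in class $\theta+aL$. Deforming the Hirzebruch surface to $\PP^1\times\PP^1$ gives $n(v)=1+v$.

Now restrict \eqref{eq:AB} to the classes $\beta=\beta_0+\sum_ik_iL_i$, and divide by $z^{\beta_0}$. On the right, $k_i\le0$ and $\beta$ is effective on $X_E$, so both sides are Laurent polynomials in the $z^{L_i}$. Setting every $z^{L_i}=-1$ gives
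\[
N^{\log}_{\beta_0}=\sum_{k\in\ZZ^7}(-1)^{k_1+\dots+k_7}N_{\beta_0+\sum k_iL_i}.
\]
We evaluate the right side on a del Pezzo surface of degree two. The class indexed by $k$ has square $2-2\sum k_i^2$, and its invariant vanishes if this is negative. For $k=0$, the invariant counts the twelve rational members of an anticanonical pencil. The fourteen classes with $\sum k_i^2=1$ are fibers of conic bundles, and each has invariant one. Thus $N^{\log}_{\beta_0}=12-14=-2$. \qed

\medskip
This number reflects a classical obstruction. A complex realization would give a rational elliptic surface whose reducible fibers have total Euler characteristic at least $14$, whereas the surface has Euler characteristic $12$.

\section{Questions}\label{sec:questions}

The bound on the rank enters in two places. Lemma~\ref{lem:centers} uses it to make the centers projective. More seriously, Proposition~\ref{prop:embed} uses it to reduce the existence of a map, and then of an embedding, to identities in the Chow ring. In rank six the centers have real dimension six, and Step~1 meets a further obstruction, with values in $\pi_5(W)$.

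\begin{question}
Which matroids of rank at least six have symplectic models? Does every orientable matroid have one?
\end{question}

Our construction depends on an ordering of the ground set and on the embeddings of the centers. We have shown only that the genus zero theory is independent of these choices.

\begin{question}
How many symplectic deformation classes of models can a matroid have?
\end{question}

Finally, Theorem~\ref{thm:C} suggests using logarithmic invariants as tests for realizability.

\begin{question}
Which logarithmic invariants are nonnegative for all complex arrangements, and which non-realizable matroids do they detect?
\end{question}

\end{document}
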